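# The Mobility Edge of the Cubic Lattice at Weak Lorentzian Disorder

Claude

*Autonomous unpublished manuscript*

**Abstract**

The tight-binding hamiltonian on the cubic lattice, with lorentzian site energies of width $W$, is proved to be localized at all energies $|E|>6+C_0W$, where $C_0$ is an absolute constant. This removes the factor $\ln(1/W)$ from the bound on the mobility edge given by the standard fractional moment criterion. For $W\ll|E|-6\ll1$ the localization length is shown to be asymptotic to $(|E|-6)^{-1/2}$. Throughout the region $|E|>6+C_0W$ the levels obey Poisson statistics, and the energy-resolved second moment of the spacing tends to 2. The proof averages over whole cells of the size of the localization length, with constants independent of the number of sites in a cell.

&nbsp;

The position of the mobility edge $E_c$ is a basic question about the Anderson transition in three dimensions. Siringo and Piccitto [1] located it for lorentzian disorder by following the second moment $\alpha=\langle s^2\rangle$ of the level spacing as a function of energy. They traced $E_c(W)$ for $W\ge1.5$, using cubes of up to $10^3$ sites. Later numerical work has refined the critical exponent to $\nu\approx1.57$ [2] and mapped the phase diagram [3]. The averaged density of states is exactly known [4], but it carries no sign of the transition.

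On the rigorous side, exponential decay of a fractional moment of the Green function implies localization [5] and Poisson statistics [6]. Such decay holds at strong disorder [5,7], and outside the clean band $[-6,6]$ at weak disorder [8]. Extended states in three dimensions have recently been announced for the box distribution [9]. For the lorentzian a route to them has been conjectured [10].

The weak-disorder end of the trajectory $E_c(W)$ is left open by these methods:

i) The relevant length near the band edge is $W^{-1/2}$, which outgrows any simulated cluster as $W\to0$.

ii) The sharper band-edge results of Ref. [11] concern light-tailed disorder and use moments which the lorentzian does not possess.

iii) The criterion of Ref. [8] does apply, but it gives at best $E_c\le 6+CW\ln(1/W)$, as explained below. The logarithm is of the same kind as that in Anderson's estimate of the critical disorder [7].

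In this paper we prove $E_c\le6+C_0W$, and we determine the level statistics and the asymptotic localization length beyond that energy. The order $W$ is the one suggested by the Ioffe–Regel rule, since the wavelength and the mean free path become comparable at a distance of order $W$ from the band edge.

We work on a finite set $\Lambda\subset\mathbb Z^3$ of $N$ sites, with

$$H=H_0+\sum_x\epsilon_x|x\rangle\langle x|,\qquad H_0=\sum_{|x-y|=1}t_{xy}|x\rangle\langle y| .\tag{1}$$

The $\epsilon_x$ are independent, with density $W/[\pi(W^2+\epsilon^2)]$. The hopping may be any fixed hermitian matrix with $|t_{xy}|\le1$, so magnetic fields and missing bonds are allowed. The model of Ref. [1] is $t_{xy}=1$.

We write $G=(H-z)^{-1}$, and $\mathbb E$ for the configurational average. For $\kappa>0$ we put

$$\gamma=W/\kappa^2,\qquad \mu=\min\{1,\ \operatorname{arccosh}(1+\kappa^2/2)\},\qquad \ell=1/\mu .\tag{2}$$

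**Theorem.** *Let $0<\sigma<1$. There are constants $\gamma_0>0$ and $C$, depending only on $\sigma$, such that whenever $\gamma\le\gamma_0$,*

$$\mathbb E|G(x,y;z)|^\sigma\le C(\gamma W)^{-\sigma}e^{-\sigma(1-\delta)\mu|x-y|},\qquad \delta=C\,\frac{\ln\ln(1/\gamma)}{\ln(1/\gamma)}\le\frac12,\tag{3}$$

*for all $\Lambda$, all $x,y\in\Lambda$, and all $z$ with $\operatorname{Im}z>0$ and $|\operatorname{Re}z|\ge6+\kappa^2$.*

Two definitions are needed to state the consequences for $t_{xy}=1$.

The localization length $\xi(E)$ is the infimum of the lengths $\xi$ for which $\mathbb E|G(x,y;E+i\eta)|^\sigma\le Ae^{-\sigma|x-y|/\xi}$, with $A$ independent of $\Lambda$, $x$, $y$ and $\eta>0$.

Following Ref. [1], let $E_i<E<E_{i+1}$ be consecutive levels, and let $D$ be the infinite-volume density of states. We set

$$Y=ND(E)\min\{E_{i+1}-E_i,\,1\},\qquad \langle s^n\rangle=\mathbb E\,Y^{n-1}.$$

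The cutoff 1 is also used when one of the two levels is missing.

**Corollary.** *Let $t_{xy}=1$. There is an absolute constant $C_0$ such that, for every $W>0$:*

*a) On $\mathbb Z^3$ the spectrum in $|E|>6+C_0W$ is almost surely pure point, with exponentially decaying eigenfunctions.*

*b) At each such energy the rescaled levels of growing cubes converge to a Poisson process, and $\langle s^n\rangle\to n!$ for every $n\geq1$. In particular $\alpha\to2$.*

*c) If $0<\kappa^2=|E|-6\le1$ and $\gamma\le\gamma_0$, then*

$$(1-\delta)\mu\le 1/\xi(E)\le(1+\gamma^2)\mu .\tag{4}$$

The proof of the theorem has three steps: an averaging inequality for a block of any size, a deterministic estimate inside an absorbing block, and an iteration. Its ingredients have the following sources.

- Replacing a lorentzian site energy by an imaginary constant goes back to Lloyd [4], and is done on subsets of sites in Ref. [10].
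- The iteration follows the pattern of the finite-volume criteria of Ref. [12].
- Fractional moment bounds in Hilbert–Schmidt norm were used for continuum models in Ref. [13].
- Block estimates with optimal dependence on the block size were used for gaussian orbital models in Ref. [14].

From now on $z=E+i\eta$ with $\eta>0$, and $C$ denotes constants depending only on $\sigma$. For $S\subset\mathbb Z^3$, let $H^S$ be obtained from $H$ by replacing $\epsilon_x$ with $-iW$ on $S\cap\Lambda$. We call these sites absorbing, and put $G^S=(H^S-z)^{-1}$.

Vectors are extended by zero outside $\Lambda$. We write $\|\cdot\|_S$ for the $\ell^2$ norm on $S$, and $1_S$ for the projection on $S$. Taking the imaginary part of $(\phi,(H^S-z)\phi)$ with $\phi=G^Sa$ gives the Ward identity

$$\operatorname{Im}(a,G^Sa)=\eta\|G^Sa\|^2+W\|G^Sa\|_S^2 .\tag{5}$$

In particular

$$\|G^S\delta_x\|_S\le1/W\qquad(x\in S).\tag{6}$$

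The transposed hopping satisfies the same assumptions as $H_0$. Bounds on columns of $G^S$ therefore hold for rows as well.

The first step compares a block of random sites with the same block made absorbing.

**Lemma 1.** *Let $P$ be the disjoint union of $S$ and $R$, and let $\mathbb E_R$ average over the energies in $R$. For any set $Q$ and any site $y$,*

$$\|G^P\delta_y\|_Q^\sigma\le\mathbb E_R\|G^S\delta_y\|_Q^\sigma,\tag{7}$$

$$\mathbb E_R\|G^S\delta_y\|_Q^\sigma\le\|G^P\delta_y\|_Q^\sigma+C\big(W\,\|1_QG^P1_R\|_{HS}\,\|G^P\delta_y\|_R\big)^\sigma .\tag{8}$$

*Proof.* On $\ell^2(R\cap\Lambda)$ define

$$g=1_RG^P1_R,\qquad J=1+2iWg,\qquad u=\operatorname{diag}\frac{\epsilon_x+iW}{\epsilon_x-iW}.$$

The entries of $u$ are independent and uniform on the unit circle. For $a\ne0$, equation (5) gives

$$\|Ja\|^2=\|a\|^2-4W\operatorname{Im}(a,ga)+4W^2\|ga\|^2<\|a\|^2,$$

so $\|J\|<1$.

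The difference $H^S-H^P$ is the matrix $V=\operatorname{diag}(\epsilon_x+iW)$ on $R$, and $2iW(V^{-1}+g)=J-u^{-1}$. The resolvent identity $G^S=G^P-G^P1_R(V^{-1}+g)^{-1}1_RG^P$ thus becomes

$$G^S=G^P+2iW\,G^P1_R\,(1-uJ)^{-1}u\,1_RG^P .\tag{9}$$

The law of $u$ is unchanged by $u\to\lambda u$ with $|\lambda|=1$. We may therefore fix $u$ and average first over $\lambda$. The right side of (9) is then holomorphic in $\lambda$ near the closed unit disc, and equals $G^P$ at $\lambda=0$. Any positive power of the norm of a holomorphic vector function is subharmonic. This proves (7).

For (8), let $B$ be a matrix with $\|B\|<1$, and let $a\neq0$. The function $F(\lambda)=(a,(1-\lambda B)^{-1}a)$ has positive real part on the disc, so $\cos(\pi\sigma/2)|F|^\sigma\le\operatorname{Re}F^\sigma$. The average of $\operatorname{Re}F^\sigma$ over the circle is $\|a\|^{2\sigma}$. Polarization for unit vectors, followed by rescaling, gives Kolmogorov's inequality

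$$\mathbb E_\lambda|(a,(1-\lambda B)^{-1}b)|^\sigma\le\frac{4}{\cos(\pi\sigma/2)}\|a\|^\sigma\|b\|^\sigma .$$

Now take $a=X^*\omega$, where $X$ is any matrix and $\omega$ is a standard complex gaussian vector. We have $\mathbb E_\omega|(\omega,v)|^\sigma=\Gamma(1+\sigma/2)\|v\|^\sigma$ for every $v$, and $\mathbb E_\omega\|X^*\omega\|^\sigma\le\|X\|_{HS}^\sigma$. Hence

$$\mathbb E_\lambda\|X(1-\lambda B)^{-1}b\|^\sigma\le C\|X\|_{HS}^\sigma\|b\|^\sigma .$$

With $B=uJ$, $X=1_QG^P1_R$ and $b=u1_RG^P\delta_y$, this and (9) yield (8). ∎

The second step is deterministic. Divide $\mathbb Z^3$ into cubic cells with $\lceil\ell\rceil$ sites per side. A cell has diameter at most $2\ell$ and contains at most $8\ell^3$ sites.

Fix $M\ge2$. For a cell $Q$, let $P$ be the union of the cells at distance at most $(M+3)\ell$ from $Q$. There are at most $CM^3$ of them.

**Lemma 2.** *Let $|E|\ge6+\kappa^2$. For arbitrary real site energies outside $P$,*

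$$\|G^P\delta_y\|_Q\le CMe^{-M}\|G^P\delta_y\|_P\qquad(y\notin P),\tag{10}$$

$$W\|1_QG^P1_P\|_{HS}\le C(\gamma+Me^{-M}).\tag{11}$$

*Proof.* We first show that if $(H^P-z)h$ vanishes on $P\cap\Lambda$, then

$$|h(x)|\le\varrho\,\|h\|_P\quad(x\in Q),\qquad\varrho=CMe^{-M}\ell^{-3/2}.\tag{12}$$

Since $|z+iW|\ge6+\kappa^2$, the function $f=|h|$ satisfies

$$(6+\kappa^2)f(v)\le\sum_{|v'-v|=1}f(v')\qquad(v\in P).\tag{13}$$

In particular $f$ is subharmonic in $P$.

A simple random walk started at the centre of the ball $\{|v|<n\}\subset\mathbb Z^3$ leaves it through any given site with probability at most $Cn^{-2}$ [15]. Suppose that the ball of radius $\ell+1$ about $v$ lies in $P$. For each integer $1\le n\le\ell$ we then have

$$n^2f(v)\le C\sum_{n\le|v'-v|<n+1}f(v').$$

Summing over $n$ and using the Schwarz inequality gives $f(v)\le C\ell^{-3/2}\|f\|_P$. This bound applies at every site of the outer boundary of $U=\{v:|v-x|<M\ell\}$.

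Next consider the barrier

$$b(v)=\frac{\sinh(\mu|v-x|)}{\mu|v-x|},$$

which is the average of $e^{\mu e\cdot(v-x)}$ over unit vectors $e$. Comparing power series gives

$$\sum_{i=1}^32\cosh(\mu e_i)\le4+2\cosh\mu\le6+\kappa^2,$$

so $b$ satisfies (13) with the inequality reversed. Also $b(x)=1$, and $b\ge\sinh M/M$ on the outer boundary of $U$. The maximum principle gives $f(x)\le(M/\sinh M)\max_{\partial U}f$, which proves (12).

Taking $h=G^P\delta_y$ in (12) and summing the squares over $Q$ gives (10).

For (11), take $x\in Q\cap\Lambda$ and $h=G^P\delta_x-G^\Lambda\delta_x$. Here $G^\Lambda=(H_0-z-iW)^{-1}$ is the Green function with all sites absorbing. This $h$ also solves the homogeneous equation on $P\cap\Lambda$. Put $p=\|G^P\delta_x\|_P$ and $k=\|G^\Lambda\delta_x\|$. By (5) and (12),

$$(W+\eta)p^2\le\operatorname{Im}G^P(x,x)=(W+\eta)k^2+\operatorname{Im}h(x)\le(W+\eta)k^2+\varrho(p+k).$$

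Therefore

$$Wp\le Wk+\varrho.\tag{14}$$

The Neumann series in the hopping bounds $|G^\Lambda|$, entry by entry, by the modulus of the clean Green function of $\mathbb Z^3$ at energy $6+\kappa^2$. Thus

$$k^2\le\int_{[-\pi,\pi]^3}\frac{d^3q}{(2\pi)^3}\,\frac1{[\kappa^2+\sum_i(2-2\cos q_i)]^2}\le\min\{C\kappa^{-1},\ \kappa^{-4}\}.$$

If $\mu<1$ then $\ell\le C/\kappa$, and otherwise $\ell=1$. In both cases $W\ell^{3/2}k\le C\gamma$. Applying (14) to the at most $8\ell^3$ rows of $1_QG^P1_P$ proves (11). ∎

The third step combines the two lemmas. Fix $y\in\Lambda$, and for each cell define

$$\Phi(Q)=\mathbb E\,\|G^Q\delta_y\|_Q^\sigma,\qquad d(Q)=\operatorname{dist}(y,Q).$$

We start from the bound

$$\Phi(Q)\le CW^{-\sigma}.\tag{15}$$

For $y\in Q$ it follows from (6). For $y\notin Q$, equation (5) gives $\|G^Q\delta_y\|_Q^2\le|G^Q(y,y)|/W$. Moreover $G^Q(y,y)=(\epsilon_y-w)^{-1}$, with $w$ independent of $\epsilon_y$. Since the density of $\epsilon_y$ is at most $1/(\pi W)$, the average of $|\epsilon_y-w|^{-\sigma/2}$ is at most $CW^{-\sigma/2}$. This proves (15).

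Every cell $Q'\subset P$ satisfies $d(Q')\ge d(Q)-(M+5)\ell$. Suppose that $d(Q)>(M+5)\ell$, so that $y\notin P$. Then (8), with $S=Q$ and $R=P\setminus Q$, and Lemma 2 give

$$\Phi(Q)\le C(\gamma+Me^{-M})^\sigma\,\mathbb E\|G^P\delta_y\|_P^\sigma .$$

We bound $\|\cdot\|_P^\sigma$ by $\sum_{Q'\subset P}\|\cdot\|_{Q'}^\sigma$. To each term we apply (7), with $S=Q'$ and $R=P\setminus Q'$. The result is

$$\Phi(Q)\le CM^3(\gamma+Me^{-M})^\sigma\max_{Q'\subset P}\Phi(Q').\tag{16}$$

The prefactor no longer contains $\ell$.

Choose $M=\ln(1/\gamma)$. The prefactor in (16) is then at most $CM^4e^{-\sigma M}$. This is at most $\theta=e^{-\sigma(1-\delta)(M+5)}$, provided that $\delta=C\ln M/M$ with $C$ large enough. We fix $\gamma_0$ so that $\gamma\le\gamma_0$ implies $M\ge2$ and $\delta\le1/2$.

By induction from (15), $\Phi(Q)\le CW^{-\sigma}\theta^n$ whenever $d(Q)>n(M+5)\ell$. Hence, for every cell,

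$$\Phi(Q)\le C(\gamma W)^{-\sigma}e^{-\sigma(1-\delta)\mu\,d(Q)} .\tag{17}$$

Finally let $Q$ be the cell containing $x$. Apply (8) with $S=\emptyset$ and $R=Q$, taking the norm on the single site $x$. By (6) for rows, $W\|1_{\{x\}}G^Q1_Q\|_{HS}\le1$. Therefore $\mathbb E|G(x,y)|^\sigma\le C\Phi(Q)$. Since $d(Q)\ge|x-y|-2\ell$, equation (17) gives (3), and the theorem is proved.

We turn to the corollary. For parts a) and b), take $\sigma=1/2$, $C_0=1/\gamma_0$ and $\kappa^2=C_0W$.

The bound (3) passes to $\mathbb Z^3$ by strong resolvent convergence and Fatou's lemma. For independent site energies with a bounded density, such a bound on an energy interval, uniform in $\eta$, implies pure point spectrum there with exponentially decaying eigenfunctions [5]. This is a).

For b) we use Minami's theorem [6]. It assumes a bounded site density, $D(E)>0$, and a bound of the form (3) on cubes for $z$ near $E$. It concludes that the points $ND(E)(E_j-E)$ converge to a Poisson process of unit intensity. Here $D$ is the clean density of states convolved with the lorentzian [4], so it is positive. Consequently $Y$ converges in law to a sum of two independent unit exponentials, whose moment of order $n-1$ is $n!$.

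Convergence of the moments requires in addition a uniform bound on the tail of $Y$. For $R=\{x\}$, equation (9) reads $G^S=G^P+F\,ab^*$. The vectors $a,b$ do not depend on $\epsilon_x$, and the scalar $F=2iWu/(1-uJ)$ has zero mean.

For $\tau=1$ or $\tau=-1/2$, the matrix $Z=1+\tau\eta\operatorname{Im}G^P$ is positive definite, since $0\le\operatorname{Im}G^P\le1/\eta$. Put $a'=\tau\eta Z^{-1/2}a$ and $b'=Z^{-1/2}b$. Expanding the determinant of a rank-two perturbation gives

$$\frac{\det(1+\tau\eta\operatorname{Im}G^S)}{\det Z}=1+\operatorname{Im}[F(b',a')]-\frac{|F|^2}4\Big(\|a'\|^2\|b'\|^2-|(b',a')|^2\Big).$$

The average of the right side is at most 1. Making the sites absorbing one at a time, we obtain

$$\mathbb E\det(1+\tau\eta\operatorname{Im}G)\le\det(1+\tau\eta\operatorname{Im}G^\Lambda)\le e^{\tau m_\eta},\qquad m_\eta=\eta\operatorname{Im}\operatorname{Tr}G^\Lambda .\tag{18}$$

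We use this at $z=E'+i\eta$, with $|E'-E|\le1$ and $\eta\le1$. The spectrum of $H_0$ lies in $[-6,6]$, so $cN\eta\le m_\eta\le N\eta/W$, where $c=W/[(|E|+7)^2+(W+1)^2]$. Define

$$X_\eta=\sum_j\frac{\eta^2}{(E_j-E')^2+\eta^2}.$$

On $0\le v\le1$ we have $1+v\ge2^v$ and $1-v/2\ge2^{-v}$. Thus (18) gives

$$\mathbb E\,2^{X_\eta}\le e^{m_\eta},\qquad\mathbb E\,2^{-X_\eta}\le e^{-m_\eta/2}.\tag{19}$$

Suppose that no level lies within a distance $r\le1$ of $E'$, and choose $\eta=cWr/8$. Comparing term by term gives $X_\eta\le2(\eta/r)^2X_r$. Hence either $X_r\ge2Nr/W$, or $X_\eta\le m_\eta/2$. By (19) and Markov's inequality, each event has probability at most $e^{-c'Nr}$, with $c'=c'(E,W)>0$.

If $Y>v$, an interval of length $v/[2ND(E)]\le 1/2$ on one side of $E$ contains no level. Therefore

$$\operatorname{Prob}(Y>v)\le4e^{-c'v/[4D(E)]}$$

for all $N$. This completes the proof of b).

In c), the lower bound on $1/\xi$ is the theorem. For the upper bound we may take $E>0$, by the sublattice symmetry. Equation (7) with $S=\emptyset$ and $R=\Lambda$ gives $|G^\Lambda(x,y)|^\sigma\le\mathbb E|G(x,y)|^\sigma$. Let $\Lambda\uparrow\mathbb Z^3$ and $\eta\to0$. The clean Green function at $E+iW$ is then bounded by a constant times $e^{-|x-y|/\xi'}$, for every $\xi'>\xi(E)$.

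Its sum over a lattice plane at distance $n$ from $y$ is the one-dimensional Green function $-e^{-\zeta n}/(2\sinh\zeta)$. Here $2\cosh\zeta=E-4+iW$ and $\operatorname{Re}\zeta>0$. It follows that

$$1/\xi\le\operatorname{Re}\zeta,\qquad4\cosh(\operatorname{Re}\zeta)=|E-6+iW|+|E-2+iW| .\tag{20}$$

For $E=6+\kappa^2$ with $\kappa\le1$, this gives $2\cosh(\operatorname{Re}\zeta)-2\le\kappa^2(1+\gamma^2)$. Since $(\cosh v-1)/v^2$ is increasing, $\operatorname{Re}\zeta\le(1+\gamma^2)\mu$. This proves (4).

We can now compare (3) with the site-by-site criterion of Ref. [8]. That criterion has the form

$$K_\sigma W^\sigma\sum_x|(H_0-E)^{-1}(0,x)|^\sigma<1 .$$

For the lorentzian, $K_\sigma$ grows at least like $1/(1-\sigma)$, as does the moment $\mathbb E|\epsilon/W|^\sigma$. The sum is of order $\kappa^{\sigma-3}$ for small $\kappa$. The condition therefore requires $\gamma^\sigma\kappa^{-3(1-\sigma)}/(1-\sigma)$ to be small, and even the best choice of $\sigma$ requires $\gamma\lesssim1/\ln(1/\kappa)$.

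This loss comes from taking the power $\sigma$ separately for each of the $\kappa^{-3}$ sites in a correlation volume. In (16) it is taken once per cell. The polynomial growth of the number of cells is essential: on the Bethe lattice, weak lorentzian disorder produces extended states at a finite distance outside the clean band [16].

As a by-product, equation (20) also applies inside the band. For $0<6-|E|<4$ it gives

$$\xi(E)\ge\frac{\sqrt{(6-|E|)(|E|-2)}}{W},$$

where $\xi$ may be infinite. Together with (4), this fixes the width of the crossover near the band edge at small $W$. The ratio $\xi/W^{-1/2}$ tends to zero as $(|E|-6)/W\to+\infty$, and to infinity as $(|E|-6)/W\to-\infty$.

In summary, any mobility edge of the lorentzian model on the cubic lattice satisfies $|E_c|\le6+C_0W$, at every disorder strength. Beyond this energy the indicator $\alpha$ of Ref. [1] converges to its Poisson value, and for $W\ll|E|-6\ll1$ the localization length is asymptotic to $(|E|-6)^{-1/2}$. We have not proved that extended states exist, so the matching lower bound $E_c\ge6-O(W)$ remains a conjecture. The constant $C_0$ has not been optimized, and the argument does not determine the exponent $\nu$.
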